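# SVARs with policy breaks: Global identification under rational expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study structural vector autoregressions with breaks in which agents are forward looking, the policy rule changes, and the equations of the private sector do not. A policy change then moves, in general, every equation of the SVAR, so the usual stability restrictions fail. We show that the invariance of the private sector is by itself an identifying restriction. For every private sector, almost every single change of the rule identifies it globally. No exclusion or sign restriction, external instrument, or bound on leads and lags is needed, and shock variances may change freely. The break thus reveals the policy shock, the equilibrium under any other determinate rule, and the contributions of good luck and good policy. We give a necessary and sufficient rank condition, and show that a generic model with $l$ lags, $r$ leads and $s$ regimes is identified if and only if $(s-1)l>r$. We then allow for latent variables, sunspots, and persistent, non-invertible shocks. The spectra of $n$ series generically identify the effects of anticipated policy when $sn$ exceeds the total number of private shocks, forward-looking equations and policy instruments, and this bound is sharp. In finite-order models, estimation reduces to a singular value decomposition.

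## I. Introduction

Lucas (1976) argued that estimated equations change with the policy rule because they contain private expectations. Sargent (1976) showed that data from one regime cannot separate theories with opposite implications for policy, and pointed to data from several regimes as the way out. This paper asks what several regimes reveal when the researcher knows only that the rule changed and that the structure of private behaviour did not.

The question underlies the debate on the Great Moderation. Sims and Zha (2006) attribute it mainly to smaller shocks and Boivin and Giannoni (2006) stress policy, while Benati and Surico (2009) show that VAR methods can mistake the second cause for the first. Bacchiocchi and Kitagawa (2024, henceforth BK) develop a general theory of SVARs with breaks (SVAR-WBs). They hold selected coefficients or impulse responses fixed across regimes, add zero and inequality restrictions, and obtain local or set identification. With forward-looking agents, however, a stable private sector implies neither stable SVAR coefficients nor stable impulse responses. We therefore impose stability on the expectational equations themselves and leave their coefficients unrestricted.

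Our first contribution is a necessary and sufficient rank condition, stated on the reduced form (Theorem 1). Local and global identification coincide. When the condition holds, the data determine the policy shock, all counterfactuals that hold the private sector fixed, and the division of a change in volatility between luck and policy.

The second contribution is that one break is enough. Whatever the private sector, almost every change of the rule identifies it, even among competitors with infinitely many leads and lags (Theorem 2). For finite-order models we find the exact number of regimes required (Theorem 3). A finite VAR does not point-identify a model with unrestricted leads. With one instrument and a bound on expectation errors, however, the remaining ambiguity about the policy shock is controlled by the product of the VAR roots that policy has moved (Theorem 4).

The third contribution removes the assumptions specific to SVARs. Theorem 5 covers linear rational expectations economies with any finite number of latent variables, arbitrary shock dynamics, more shocks than observables, and indeterminacy. It gives a sharp counting condition under which second moments identify the effects of anticipated policy. Theorem 6 shows that, with persistent disturbances, the effects of policy surprises need more structure, and that a finite order supplies it.

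Finally, we provide an estimator and a test of the invariance of the private sector (Theorem 7). Throughout, the economy is linear, break dates are known, and agents regard the rule in force as permanent. The results are theoretical, and we offer no empirical application.

### I.1 Related literature

Identification through breaks in SVARs is due to Rigobon (2003), Lanne and Lütkepohl (2008), Bacchiocchi and Fanelli (2015) and BK. In forward-looking models, Beyer and Farmer (2003) use a break to estimate a subset of the parameters, and Magnusson and Mavroeidis (2014) develop inference from moment conditions that hold in every subsample. Our stable equations are moment conditions of their kind. What we add is that these conditions determine a completely unrestricted private sector, and under exactly which circumstances they do so. For systems without expectations, identification by switching between feedback rules goes back to Söderström, Ljung and Gustavsson (1976).

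Within one regime, Beyer and Farmer (2008) construct equivalent models with different policy implications. Al-Sadoon and Zwiernik (2019) characterize observational equivalence, and identification under given restrictions, in finite-order models. Like them, we use the Wiener–Hopf approach of Whiteman (1983) and Onatski (2006).

Counterfactuals robust to the Lucas critique are obtained by Beraja (2023) from restrictions on the structural equations, and by McKay and Wolf (2023) from responses to policy news shocks at all horizons. Manuel and Wolf (2026) show that comparing the propagation of macroeconomic shocks across regimes identifies a slice of the same space of policy effects. Under the conditions of Theorem 2 we recover the whole space, and no shock has to be identified beforehand.

The distinction between rational and irrational filters used below is familiar from Douglas, Shapiro and Shields (1970). Our notion of genericity is modelled on the prevalence of Hunt, Sauer and Yorke (1992).

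Section II presents the model and Section III its identification. Section IV treats general economies, Section V estimation and inference, and Section VI concludes. Proofs and an example are in the Appendix.

## II. Econometric framework: a forward-looking SVAR with breaks

A *filter* is a real matrix series $A(z)=\sum_{j\in\mathbb Z}A_jz^j$ whose coefficients decay geometrically in both directions. It acts on time series as $A(L)$, with $L$ the lag operator, so negative powers are leads. Distances between filters are measured by $\sum_j\|A_j\|$.

A filter is *backward* if it has no negative powers and *forward* if it has no positive powers. A square forward (backward) filter is a *unit* if its inverse is also forward (backward). Ratios of scalar filters form a field $\mathbb M$, and ratios of scalar forward filters form a subfield $\mathbb K$. Ranks and row spaces of filters are taken over $\mathbb M$.

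Let $y_t$ be an $n$-vector of demeaned observables. There are $k\ge1$ policy equations, $m=n-k\ge1$ private equations and $s\geq2$ regimes. In regime $p$,

$$E_t[H(L)y_t]=v_t,\qquad E_t[F_p(L)y_t]=e_t, \tag{1}$$

where $E_t$ conditions on current and past shocks. The $m\times n$ filter $H$ is the *private sector* and is the same in all regimes. The $k\times n$ filter $F_p$ is the *rule*. Both have at most $r$ leads, where $r\le\infty$ is chosen by the researcher. Write $A_p=\operatorname{col}(H,F_p)$.

**Condition 1.** $\varepsilon_t=(v_t',e_t')'$ is Gaussian white noise, with positive definite covariance $\Omega_p=\operatorname{diag}(\Omega_p^v,\Omega_p^e)$ in regime $p$.

**Condition 2.** Each $A_p$ is *determinate*: $A_p=K_pB_p$, with $K_p$ a forward unit, $B_p$ a backward unit and $B_p(0)=I_n$.

Condition 2 is the usual condition for existence and uniqueness (Onatski, 2006). The factorization is unique, and it exists if and only if the block Toeplitz operator of $A_p$ is invertible (Gohberg and Krein, 1958). Determinacy therefore survives small perturbations.

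The stationary solution of (1) is

$$B_p(L)y_t=u_t,\qquad K_{p0}u_t=\varepsilon_t, \tag{2}$$

where $K_{p0}$ is the constant term of $K_p$. Indeed, $E_t[K_p(L)u_t]=K_{p0}u_t$. Equation (2) is an SVAR-WB, possibly of infinite order, and its reduced form is $(B_p,\Sigma_p)$ with $\Sigma_p=\operatorname{Var}(u_t)$.

Let $C_p=B_p^{-1}$, and let $K_p^H=HC_p$ be the first $m$ rows of $K_p$. Then

$$v_t=K^H_{p0}u_t,\qquad K^H_{p0}=\sum_{j\ge0}H_{-j}C_{pj}. \tag{3}$$

When $H$ has leads, the private rows of the SVAR thus depend on the rule through $C_p$. This is the Lucas critique.

## III. Theory of identification

### III.1 Identification

A *structure* is a collection $(H,F_p,\Omega_p)_{p\le s}$ satisfying Conditions 1 and 2. Two structures are *observationally equivalent* if they have the same reduced form in every regime.

If $U$ is a forward unit, then $E_t[H(L)y_t]=v_t$ holds if and only if $E_t[U(L)H(L)y_t]=U_0v_t$. Hence $H$ and $UH$ are two ways of writing the same equations, and we call them *equivalent*.

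**Definition 1.** The private sector is *globally identified* if every observationally equivalent structure has an equivalent private sector. It is *locally identified* if this holds for all such structures in some neighbourhood.

**Definition 2.** A row filter $h$ is a *stable equation* if $hC_p$ is forward for every $p$, that is, if $E_{t-1}[h(L)y_t]=0$ in every regime. The real vector space of stable equations with at most $r$ leads is $\mathcal S_r$. Its *rank* is the dimension of its span over $\mathbb M$.

The space $\mathcal S_r$ depends only on the reduced form. It contains the rows of $H$, so its rank is at least $m$.

### III.2 Conditions for identification

Let $W_p=B_1C_p$. For finite $r$, let $\mathcal H_r$ be the block Hankel matrix whose $(i,j)$ block is $(W_{2,i+j},\dots,W_{s,i+j})$, for $0\le i\le r$ and $j\ge1$. Set $\operatorname{rank}\mathcal H_{-1}=0$.

**Theorem 1 (Necessary and sufficient rank condition).** *At any structure, the following are equivalent.*

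*(a) $\mathcal S_r$ has rank $m$.*

*(b) The private sector is globally identified.*

*(c) The private sector is locally identified.*

*(d) Every observationally equivalent structure predicts the same VAR filter as the given one, under each rule that is determinate for both.*

*For finite $r$, (a) holds if and only if*

$$\operatorname{rank}\mathcal H_r-\operatorname{rank}\mathcal H_{r-1}=k. \tag{4}$$

*For $r=\infty$ and $k=1$, (a) holds if and only if some $W_p$ is not a rational function.*

*Proof.* See Appendix A.

**Corollary 1.** *If the conditions of Theorem 1 hold, the following are identified.*

*(i) The private shocks $v_t$, up to one nonsingular matrix common to all regimes, and the policy shocks $e_t$, up to a nonsingular matrix in each regime. For $k=1$, this gives the policy shock and its impulse responses up to scale and sign.*

*(ii) The equilibrium under any rule $F$ for which $\operatorname{col}(H,F)$ is determinate, including its responses to policy news at every horizon.*

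*(iii) The second moments of $y_t$ under the policy of regime $p$ and the private shock covariance of regime $p'$, for all $p$ and $p'$.*

*(iv) Each private shock, up to order, scale and sign, if all $\Omega_p^v$ are restricted to be diagonal and no two private shocks have proportional variances across regimes.*

Part (iii) is the decomposition into luck and policy. Part (iv) restores identification through heteroskedasticity even though the impact matrix changes at the break.

### III.3 How many breaks are needed

To speak of generic rules with unrestricted lags, fix real numbers $\alpha_1,\alpha_2,\dots$ that are linearly independent over $\mathbb Q$. Consider the $k\times n$ backward filters

$$P_p(z)=\sum_{i=1}^N P_{pi}\exp(\alpha_iz). \tag{5}$$

**Definition 3.** A property holds for *almost every policy change* if there is an $N$, depending only on the dimensions of the model, with the following feature. Starting from any model, add $P_p(L)y_t$ to the rule in regimes $p=2,\dots,s$. Then the property holds for Lebesgue-almost all coefficients $(P_{pi})$ at which the assumptions of the model remain satisfied.

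In model (1), the assumptions remain satisfied for all small coefficients. The private sector and the first rule are never perturbed.

**Theorem 2 (One break is enough).** *Let $s=2$ and $r=\infty$. For almost every policy change, the private sector is globally identified.*

*Proof.* See Appendix A.

The perturbations (5) have infinitely many lags, and this is necessary: the proof of Theorem 1 shows that finite-order VARs are never point identified when $r=\infty$. The next two theorems describe what finite-order VARs do deliver.

For a filter $A$ with at most $l\geq 1$ lags and finitely many leads, define the polynomial matrix $\bar A(w)=w^lA(1/w)$. If $A_p$ has at most $l$ lags, so does $B_p=K_p^{-1}A_p$. The $nl$ zeros of $\det\bar B_p$ are the *roots* of regime $p$, and they lie in the open unit disc.

Let $H$ have at most $l$ lags and $r_0\le r<\infty$ leads. Let $\nu_0$ be the number of zeros in the unit disc, with multiplicity, of the greatest common divisor of the $m\times m$ minors of $\bar H$. These roots are present under every rule, and policy can move the other $\nu=nl-\nu_0$.

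Call $H$ *regular* if $H_{-r_0}$ and $\bar H(w)$, for every complex $w$, have full row rank. Since $m<n$, almost every $H$ is regular. A regular $H$ has $\nu=nl$.

**Theorem 3 (Exact order condition).** *Consider determinate rules with at most $l$ lags and $r$ leads.*

*(a) If*

$$(s-1)\nu\ \ge\ mr_0+k(r+1), \tag{6}$$

*the private sector is globally identified for Lebesgue-almost all lag coefficients of the rules, whatever their other coefficients.*

*(b) If $H$ is regular and (6) fails, the private sector is not locally identified under any rules.*

*In particular, a regular $H$ with $r_0=r$ is identified for almost all rules if and only if $(s-1)l>r$.*

*Proof.* See Appendix A.

Since $\nu\ge kl-mr_0$, one break identifies any finite-order private sector once the rules have enough lags. The application in BK has $n=3$, $l=6$ and $s=2$. With these dimensions and $k=1$, a regular private sector with one lead is generically identified against all competitors with up to fifteen leads.

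The next result needs neither genericity nor a bound on leads. It bounds instead the size of expectation errors, which make up the difference between $H(L)y_t$ and $v_t$.

**Theorem 4 (Size of the identified set).** *Let $k=1$ and $r=\infty$, and let every $B_p$ have at most $l$ lags. Let $\mathcal R$ be the set of numbers that are roots of some regime but not of regime 1. Suppose that two observationally equivalent structures both satisfy $\operatorname{Var}[H(L)y_t]\preceq\mu^2\Omega_1^v$ in regime 1. Then their policy shocks in that regime satisfy*

$$1-\operatorname{corr}(e_t,\tilde e_t)^2\ \le\ \mu^{2n}\prod_{\lambda\in\mathcal R}|\lambda|^2 .$$

*Proof.* See Appendix A.

With one break that produces $nl$ distinct new roots, the product is $(\det B_{2l})^2$, where $B_{2l}$ is the last lag matrix of the second VAR.

## IV. Latent variables and persistent shocks

### IV.1 Anticipated policy in general economies

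Let $x_t$ stack any finite number of latent variables and the observables $y_t=(y_t^{o\prime},i_t')'$, where $i_t$ contains the $k$ instruments. An *economy* is a square system

$$E_t[\mathbf H(L)x_t]=D(L)v_t,\qquad E_t[\mathbf F_p(L)x_t]=D_p(L)\varepsilon_t, \tag{7}$$

with $k$ policy equations, together with a solution $x_t=\Theta_p(L)\varepsilon_t$ in each regime. The filters $D$, $D_p$ and $\Theta_p$ are backward, and $\mathbf H$ and $D$ are common to all regimes.

The Gaussian white noise $\varepsilon_t$ has any finite dimension and any positive semidefinite covariance $\Omega_p$. Its first $q$ entries are the private shocks $v_t$, which may include measurement errors. The others are policy shocks and sunspots. We do not require determinacy or invertibility.

We make three assumptions.

1. The matrix $\mathbf A_p=\operatorname{col}(\mathbf H,\mathbf F_p)$ is nonsingular over $\mathbb M$.
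2. The square matrix obtained by deleting the instrument columns of $\mathbf H$ is nonsingular over $\mathbb M$.
3. The autocovariance generating function $\Gamma_p(z)$ of $y_t$ is positive definite on the unit circle.

By the second assumption, there is a unique $c$ over $\mathbb M$ such that

$$c\,\mathbf H=(0,\ I_m,\ -\mathcal T). \tag{8}$$

Along any two-sided summable perfect-foresight path, $y^o(z)=\mathcal T(z)i(z)$. Thus $\mathcal T$ gives the effect of every fully anticipated path of the instruments. Where it is finite, $\mathcal T(1)$ is the long-run trade-off.

Let $g$ be the number of rows of $\mathbf H$ that contain leads. Let $\mathcal E(\tau)$ be the class of economies with $q+g\le\tau$. The class places no bound on leads, on lags, or on the number of latent variables.

**Theorem 5 (Anticipated policy).**

*(a) If $\tau+k<sn$, almost every policy change identifies $\mathcal T$ in $\mathcal E(\tau)$. That is, whichever equilibria are played, every economy in $\mathcal E(\tau)$ with the same $\Gamma_1,\dots,\Gamma_s$ has the same $\mathcal T$.*

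*(b) If $\tau+k\ge sn$, then $\mathcal T$ is never identified. For any economy and any real $m\times k$ matrix $\mathcal T_0$, some determinate economy in $\mathcal E(\tau)$ has the same $\Gamma_1,\dots,\Gamma_s$ and has $\mathcal T(0)=\mathcal T_0$.*

*Proof.* See Appendix A.

With seven series and one instrument, a single break covers all economies with $q+g\le12$. The competitor in part (b) attributes everything to luck, through shocks that are active in one regime only. Part (a) shows that, generically, no smaller economy can imitate a change in policy without having the true $\mathcal T$.

### IV.2 Policy surprises

Return to model (1), but replace its right-hand sides by $D(L)v_t$ and $D_p(L)\varepsilon_t$. Keep Conditions 1 and 2, and assume that the moving-average filter $\Theta_p$ of the solution is a backward unit. Call the result a *persistent structure*.

**Theorem 6 (Persistent disturbances).**

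*(a) Take a structure of Section II whose private sector is not equivalent to one without leads. For any $s$, there is an observationally equivalent persistent structure in which the impact responses to the policy shocks of regime 1 span a different subspace.*

*(b) Let $H$ be regular with $l$ lags and $r_0=r$ leads, and let $(s-1)l>r$. Suppose the true disturbances are $(I-\Phi_pL)^{-1}\varepsilon_t$, with $\Phi_p$ block lower triangular and its private block constant. For almost all rules, in the sense of Theorem 3, the conclusions of Corollary 1 hold among all persistent structures whose private sector has at most $l$ lags and $r$ leads. The competitors may have arbitrary shock dynamics.*

*Proof.* See Appendix A.

Part (a) is a form of Sargent's equivalence that survives any number of regimes. It explains why Theorem 5 is confined to anticipated policy. Part (b) covers the autoregressive disturbances used in applied work.

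## V. Estimation and inference

Consider the setting of Theorem 3, and let $\phi$ collect the reduced-form parameters. Write $\mathbf h$ for the $m\times n(l+r+1)$ coefficient matrix of $H$. Let $G_p(\phi)$ be the matrix that maps $(y_{t-l}',\dots,y_{t-1}')'$ into the forecast at $t-1$ of $(y_{t-l}',\dots,y_{t+r}')'$ in regime $p$. With $G=(G_1,\dots,G_s)$, stability of the private sector reads $\mathbf hG(\phi)=0$.

**Algorithm 1.**

1. Estimate the VAR in each regime and compute $\hat G=G(\hat\phi)$.
2. Take the singular value decomposition of $\hat G$. Discard the $n(l+r+1)-m$ leading pairs of singular vectors. Let the remaining left vectors form the rows of $\hat{\mathbf h}$ and the remaining right vectors the columns of $\hat Z$.
3. Recover the private shocks from (3), and the policy shocks as their orthogonal complement. Obtain counterfactuals by solving (1) under the rule of interest.
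4. Compute the Wald statistic $J$ for $\operatorname{vec}(\hat{\mathbf h}\hat G\hat Z)=0$, treating $\hat{\mathbf h}$ and $\hat Z$ as fixed in the variance.

**Theorem 7.** *Suppose $\sqrt T(\hat\phi-\phi)$ is asymptotically normal with mean zero and a nonsingular, consistently estimated covariance.*

*(a) Whether or not (4) holds, the Wald statistic for $\mathbf hG(\phi)=0$ at the true $\mathbf h$ is asymptotically $\chi^2$ with $msnl$ degrees of freedom.*

*(b) If $H$ is regular, $r_0=r$ and (4) holds, the plug-in estimator of any differentiable function of $\phi$ and the row space of $\mathbf h$ is $\sqrt T$-consistent and asymptotically normal. Moreover, $J$ is asymptotically $\chi^2$ with $m\{n[(s-1)l-r]-k\}$ degrees of freedom.*

*Proof.* See Appendix A.

Inverting the test in (a) gives confidence sets of the Magnusson–Mavroeidis type that do not presuppose identification. The statistic $J$ is a rank statistic in the manner of Kleibergen and Paap (2006). It tests whether the break can be attributed to $k$ equations and to shock variances alone.

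## VI. Conclusion

A change in the policy rule alters the whole SVAR, but it does so in a way that reveals the private sector. One break generically identifies that sector globally, and with it the policy shock and the counterfactuals to which the Lucas critique applies. In finite-order models the exact requirement is $(s-1)l>r$. With latent variables and arbitrary shocks, anticipated policy remains identified under a sharp counting condition.

These are statements about population moments, and a small break may identify the model only weakly. Rates of estimation with unrestricted leads remain open, as does the case in which agents foresee the break.

## A. Proofs

We begin with two lemmas on the perturbations (5).

**Lemma 1.** *Let $\mathbb F\subset\mathbb M$ be generated over $\mathbb K$ by at most $a$ elements, and let $N\ge a+b$. For almost all real $(c_{ji})$, the functions $\psi_j=\sum_{i\le N}c_{ji}\exp(\alpha_iz)$, $j=1,\dots,b$, are algebraically independent over $\mathbb F$.*

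*Proof.* Let $\varphi_i=\exp(\alpha_iz)$. After clearing denominators, a polynomial relation among the $\varphi_i$ over $\mathbb K$ reads $\sum_\beta f_\beta(z)\exp(\beta z)=0$, with distinct real $\beta$ and nonzero forward filters $f_\beta$. By analytic continuation it holds for all $|z|\ge1$. As $z\to+\infty$, each $f_\beta$ behaves like a power of $z$, so the term with the largest $\beta$ cannot cancel. Hence the $\varphi_i$ are algebraically independent over $\mathbb K$.

The field $\mathbb F(\varphi_1,\dots,\varphi_N)$ therefore has transcendence degree at least $b$ over $\mathbb F$. After relabelling, $\varphi_1,\dots,\varphi_b$ belong to a transcendence basis. In characteristic zero there are then derivations $\partial_1,\dots,\partial_b$ of this field that vanish on $\mathbb F$ and satisfy $\partial_i\varphi_j=\delta_{ij}$ for $i,j\le b$.

The determinant $\det(\partial_i\psi_j)$ is a polynomial in $(c_{ji})$. It equals one when $\psi_j=\varphi_j$, so it is nonzero for almost all real $(c_{ji})$.

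Suppose it is nonzero, and let $R(\psi)=0$ be a nontrivial relation of minimal degree over $\mathbb F$. Applying the $\partial_i$ shows that every partial derivative of $R$ vanishes at $\psi$. By minimality these derivatives are zero polynomials. So $R$ is constant, a contradiction. ∎

**Lemma 2.** *Let $\operatorname{col}(H,F_1)$ be determinate and let $F_2$ be any rule. For $N$ large enough, and almost every $P$ in (5) such that $\operatorname{col}(H,F_2+P)$ is determinate, every equation that is stable across these two regimes lies in the row space of $H$.*

*Proof.* Let $\mathbb F$ be generated over $\mathbb K$ by the entries of $H$, $F_1$ and $F_2$. By Lemma 1, we may take the entries of $P$ to be algebraically independent over $\mathbb F$.

If $h$ is stable, then $hA_p^{-1}=hC_pK_p^{-1}$ is forward in both regimes. Hence

$$h=aA_1=b_1H+b_2(F_2+P)$$

with forward rows $a$, $b_1$ and $b_2$. It follows that $b_2P$ has entries in $\mathbb F$. Since $b_2$ also has entries in $\mathbb F$, independence forces $b_2=0$. ∎

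**Proof of Theorem 1.**

*(a) implies (b).* The rows of an observationally equivalent $\tilde H$ belong to $\mathcal S_r$, so $\tilde H=UH$ for some $U$ over $\mathbb M$. The filter $\tilde A_1A_1^{-1}=\tilde K_1K_1^{-1}$ is a forward unit, and its first block row is $(U,0)$. It is therefore block triangular, and its diagonal block $U$ is a forward unit.

*(b) implies (c) and (d).* The first implication is immediate. For the second, $\operatorname{col}(UH,F)=\operatorname{diag}(U,I_k)\operatorname{col}(H,F)$, so both systems have the same backward factor.

*If (a) fails, so does (c).* Take $h\in\mathcal S_r$ outside the row space of $H$. Let $H^\epsilon$ be $H$ with $\epsilon h$ added to its first row. Then $\operatorname{col}(H^\epsilon,F_p)=K_p^\epsilon B_p$, where $K_p^\epsilon$ is $K_p$ with the forward row $\epsilon hC_p$ added to its first row. For small $\epsilon$ this is a forward unit.

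Define the shocks as $K^\epsilon_{p0}u_t$. To restore Condition 1, replace $F_p$ by $F_p-R_p^\epsilon H^\epsilon$, where $R_p^\epsilon$ is the coefficient in the regression of the new policy shocks on the new private shocks.

The resulting structure has at most $r$ leads and the same reduced form, and it converges to the original one as $\epsilon\to0$. For $\epsilon\ne0$, its private sector has a different row space.

*If (a) fails, so does (d).* Fix a small $\epsilon\ne0$. By Lemma 2 with $F_2=F_1$, there is a small $P$ with two properties. The rule $F_1+P$ is determinate for both $H$ and $H^\epsilon$. Moreover, $h$ is not stable across the regimes that $H$ generates with $F_1$ and $F_1+P$.

If $H$ and $H^\epsilon$ predicted the same VAR filter $B$ under $F_1+P$, then $(H^\epsilon-H)B^{-1}$ would be forward. So would $hB^{-1}$, and $h$ would be stable. This is a contradiction.

*Finite $r$.* Write $h=\kappa B_1$. Then $h\in\mathcal S_r$ if and only if $\kappa=\sum_{i=0}^r\kappa_iz^{-i}$ and every $\kappa W_p$ is forward. The latter says that $(\kappa_0,\dots,\kappa_r)\mathcal H_r=0$. Hence $\dim\mathcal S_r=n(r+1)-\operatorname{rank}\mathcal H_r$.

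Let $E_i\subset\mathbb R^n$ be the space of coefficients on $z^{-i}$ of elements of $\mathcal S_i$. Then $\dim E_i=\dim\mathcal S_i-\dim\mathcal S_{i-1}$, with $\mathcal S_{-1}=\{0\}$. Since $z^{-1}\mathcal S_{i-1}\subset\mathcal S_i$, the spaces $E_i$ increase.

Choose elements of $\mathcal S_r$ whose lowest-order coefficients form a basis of $E_r$, in such a way that those with at most $i$ leads give a basis of $E_i$. By induction on the number of leads, they generate $\mathcal S_r$ over $\mathbb R[z^{-1}]$. They are independent over $\mathbb M$ because, after rescaling by powers of $z$, their values at $z=0$ are independent.

The rank of $\mathcal S_r$ is therefore $\dim E_r=n-(\operatorname{rank}\mathcal H_r-\operatorname{rank}\mathcal H_{r-1})$. This gives (4).

*The case $r=\infty$.* If $\mathcal S_\infty$ has rank $n$, there is a nonsingular forward matrix $\kappa$ such that every $\kappa W_p$ is forward. Then $W_p=\kappa^{-1}(\kappa W_p)$ is meromorphic on $|z|\ge1$, including at infinity. It is also analytic on $|z|\le1$, so it is rational.

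Conversely, suppose all $W_p$ are rational, with common denominator $d(z)$. For large $j$, the rows of $z^{-j}d(z)B_1$ are stable, so the rank is $n$. When $k=1$, the rank is either $m$ or $n$, which completes the proof. ∎

**Proof of Corollary 1.** Since $\tilde H=UH$, we have $\tilde K_p^H=UK_p^H$, and so $\tilde v_t=U_0v_t$ in every regime. The shock $\tilde e_t$ is a linear function of $u_t$ that is uncorrelated with $v_t$, so $\tilde e_t=V_pe_t$ for a nonsingular $V_p$. This proves (i).

The two structures impose the same private equations on any process $y_t$, which proves (ii).

For (iii), the innovation covariance is

$$K_{p0}^{-1}\operatorname{diag}(\Omega_{p'}^v,\Omega_p^e)K_{p0}^{-1\prime}.$$

It is unchanged by $U_0$ and $V_p$, because $U_0$ is the same in regimes $p$ and $p'$.

For (iv), the rows of $U_0$ are common left eigenvectors of the diagonal matrices $\Omega_p^v(\Omega_1^v)^{-1}$. Their joint eigenspaces are the coordinate axes. ∎

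**Proof of Theorem 2.** By Lemma 2, $\mathcal S_\infty$ has rank $m$ for almost every policy change. Theorem 1 applies. ∎

**Proof of Theorem 3.** We have $\bar A_p(w)=K_p(1/w)\bar B_p(w)$. Here $K_p(1/w)$ is a polynomial matrix that is nonsingular for $|w|\le1$, and $\bar B_p$ is monic of degree $l$.

A stable equation has at most $l$ lags. The elements of $\mathcal S_r$ therefore correspond to the polynomial rows $\bar h$ of degree at most $l+r$ that are right-divisible by every $\bar B_p$.

*Part (a).* Write $\bar H=\Lambda\hat H$, where $\Lambda$ is a square polynomial matrix and $\hat H$ is a minimal polynomial basis of the row space (Forney, 1975). Thus $\hat H(w)$ has full row rank for every $w$, and its row degrees $\delta_1,\dots,\delta_m$ sum to the largest degree of its maximal minors. Consequently

$$\textstyle\sum_i\delta_i+\nu_0\le m(l+r_0). \tag{9}$$

By the Smith form, there is a unimodular matrix $(Q_0,Q)$ with $\hat H(Q_0,Q)=(I_m,0)$. A row $h$ lies in the row space of $H$ if and only if $\bar hQ=0$.

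Moreover, $\det\bar A_p$ is a nonzero constant times $\det\Lambda\,\det(\bar F_pQ)$. Hence $\det(\bar F_pQ)$ has exactly $\nu$ zeros in the open unit disc and none on the circle.

For a polynomial matrix $R(w)=\sum_jR_jw^j$ and a pair $(X,\Pi)$ with $\Pi$ square, write $R[X,\Pi]=\sum_jR_jX\Pi^j$. Note that $(R_1R_2)[X,\Pi]=R_1[R_2[X,\Pi],\Pi]$. If $\Pi$ has spectral radius below one, applying the power series $K_p(1/w)^{-1}$ gives

$$\bar A_p[Y,\Pi]=0\quad\Longrightarrow\quad\bar B_p[Y,\Pi]=0. \tag{10}$$

*Step 1: the roots that policy can move.* Fix a regime and drop its index. Consider the real sequences $(\xi_t)_{t\ge0}$ that tend to zero and solve the difference equation $(\bar FQ)(L^{-1})\xi_t=0$. By the Smith form, they make up a shift-invariant space of dimension $\nu$. They can therefore be written uniquely as $\xi_t=X\Pi^tb$ with $b\in\mathbb R^\nu$, where $\Pi$ has spectral radius below one.

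Put $Y=Q[X,\Pi]$. Then $\bar A[Y,\Pi]=0$, and (10) gives $\bar B[Y,\Pi]=0$.

Because $Q$ has a polynomial left inverse, the sequence $Y\Pi^tb$ is nonzero when $b\ne0$. Because $\bar B$ is monic of degree $l$, this sequence is determined by its first $l$ terms. Hence

$$O=\operatorname{col}(Y,Y\Pi,\dots,Y\Pi^{l-1})$$

has full column rank.

*Step 2: every nearby pair is attained.* Let $(X^*,\Pi^*)$ be close to $(X,\Pi)$, and define $Y^*$ and $O^*$ as above. Then $\bar H[Y^*,\Pi^*]=0$, the matrix $\bar F[Y^*,\Pi^*]$ is small, and $O^*$ has full column rank.

Subtract $\bar F[Y^*,\Pi^*](O^{*\prime}O^*)^{-1}O^{*\prime}$ from the coefficients of $\bar F$ on $w^0,\dots,w^{l-1}$. This is a small change in the lag coefficients, so the new rule $F^*$ is determinate. By construction $\bar F^*[Y^*,\Pi^*]=0$.

By (10), the new VAR satisfies $\bar B^*[Y^*,\Pi^*]=0$. Hence every $\bar h$ that is right-divisible by $\bar B^*$ satisfies

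$$(\bar hQ)[X^*,\Pi^*]=0. \tag{11}$$

*Step 3: counting.* Let $\mathcal V=\{\bar hQ:\deg\bar h\le l+r\}$. The map $\bar h\mapsto\bar hQ$ annihilates the linearly independent rows $w^j\hat H_i$, for $0\le j\le l+r-\delta_i$. By (9) and (6),

$$\dim\mathcal V\le k(l+r+1)+m(l+r_0)-\nu_0=\nu+mr_0+k(r+1)\le s\nu .$$

Consider the linear map $\chi\mapsto(\chi[X_p,\Pi_p])_{p\le s}$ from $\mathcal V$ to $\mathbb R^{s\nu}$. When the $\Pi_p$ are diagonal, its coordinates are $s\nu$ arbitrary functionals of the form $\chi(\lambda)b$, with $\lambda\in\mathbb R$ and $b\in\mathbb R^k$. Such functionals span the dual of $\mathcal V$, so the map is injective for some choice of the pairs.

Injectivity is the non-vanishing of a polynomial in the pairs. It therefore holds for pairs arbitrarily close to those of Step 1. For the rules that Step 2 associates with them, (11) forces $\bar hQ=0$ for every $h\in\mathcal S_r$. The private sector is then identified.

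*Step 4: measure zero.* Identification fails when there exist polynomial factorizations $A_p=K_pB_p$ with the required location of zeros, and a row $\bar h$ of degree at most $l+r$ that is right-divisible by every $\bar B_p$ and has $\bar hQ\ne0$. By the Tarski–Seidenberg theorem, the set of such lag coefficients is semialgebraic. By Step 3 it has empty interior, so it has measure zero.

*Part (b).* Divisibility by each $\bar B_p$ imposes at most $nl$ linear conditions. Hence $\dim\mathcal S_r\ge n(l+r+1)-snl$.

If $H$ is regular, the elements of $\mathcal S_r$ in its row space are those with $\bar h=a\bar H$, where $a$ is a polynomial row of degree at most $r-r_0$. They form a space of dimension

$$m(r-r_0+1). \tag{12}$$

The lower bound exceeds (12) exactly when (6) fails. In that case $\mathcal S_r$ has rank above $m$, and Theorem 1 applies.

Finally, when $r_0=r$ and $\nu=nl$, condition (6) reads $n[(s-1)l-r]\ge k$. Since $0<k<n$, this is equivalent to $(s-1)l>r$. ∎

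**Proof of Theorem 4.** Premultiply $H$ and $\tilde H$ by constant matrices so that both sets of private shocks have identity covariance in regime 1. Put $\kappa=HC_1\Sigma_1^{1/2}$ and $\tilde\kappa=\tilde HC_1\Sigma_1^{1/2}$. Their constant terms $\kappa_0$ and $\tilde\kappa_0$ have orthonormal rows.

Let $b$ and $\tilde b$ be unit vectors spanning the kernels of $\kappa_0$ and $\tilde\kappa_0$. The policy shocks are proportional to $b'\Sigma_1^{-1/2}u_t$ and $\tilde b'\Sigma_1^{-1/2}u_t$. Hence

$$\sigma^2:=1-\operatorname{corr}(e_t,\tilde e_t)^2=\|\tilde\kappa_0b\|^2 .$$

Choose a unit vector $a$ with $a'\tilde\kappa_0b=\sigma$. Let $Y=\operatorname{col}(H,a'\tilde H)$ and

$$d_p(w)=\det\big(YC_p\Sigma_1^{1/2}\big)(1/w).$$

The rows of $Y$ are stable, so each $d_p$ is analytic on the closed unit disc. Moreover, $|d_1(0)|=\sigma$.

The product $d_p\det\bar B_p$ does not depend on $p$ on the circle, and hence not in the disc. So $d_1$ vanishes on $\mathcal R$. Jensen's formula gives

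$$\sigma\le\prod_{\lambda\in\mathcal R}|\lambda|\ \exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|d_1(e^{i\omega})|\,d\omega\Big).$$

By the variance bound, each row of $YC_1\Sigma_1^{1/2}$ has mean squared norm at most $\mu^2$ on the circle. Hadamard's inequality and the concavity of the logarithm then bound the exponential by $\mu^n$. ∎

**Proof of Theorem 5.**

*Part (a), Step 1: a restriction satisfied by every economy in $\mathcal E(\tau)$.* Let $S$ be the selection matrix with $y_t=Sx_t$, and let $\Theta_p^*(z)=\Theta_p(1/z)'$. Then $\Theta_p^*$ is forward and $\Gamma_p=S\Theta_p\Omega_p\Theta_p^*S'$.

Let $\eta_p$ be the part of $\mathbf A_p\Theta_p$ with negative powers. It is forward, and its rows vanish for equations without leads. With $\mathbf D_p=\operatorname{col}((D,0),D_p)$, equation (7) says that $\mathbf A_p\Theta_p\Omega_p=(\mathbf D_p+\eta_p)\Omega_p$. Therefore

$$\mathbf A_p\Theta_p\Omega_p\Theta_p^*S'=(\mathbf D_p+\eta_p)\,\Omega_p\Theta_p^*S'. \tag{13}$$

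Put $H=(I_m,-\mathcal T)$, and let $\eta_p^H$ be the private rows of $\eta_p$. Multiplying the private rows of (13) by $c$ from (8) gives

$$H\Gamma_p=cD\,(I_q,0)\Omega_p\Theta_p^*S'+c\,\eta_p^H\Omega_p\Theta_p^*S'.$$

The factors $cD$ and $c$ do not depend on $p$, and the matrices they multiply are forward. Hence the rows of $H(\Gamma_1,\dots,\Gamma_s)$ lie in a subspace of $\mathbb M^{sn}$ spanned by at most $q+g\le\tau$ vectors with entries in $\mathbb K$.

*Step 2: the true economy.* Let $\mathbb F$ be generated over $\mathbb K$ by the entries of $\mathbf H$, the $\mathbf D_p$, and the unperturbed $\mathbf F_p$. This field does not depend on the perturbation or on the equilibrium played. By Lemma 1, the entries of $P_2,\dots,P_s$ are algebraically independent over $\mathbb F$ for almost every policy change. Set $P_1=0$.

By the second assumption of Section IV.1, row operations over $\mathbb F$ with the private equations eliminate the latent variables from each rule. The result is $X_p=\hat F_p+P_p$, where $\hat F_p$ has entries in $\mathbb F$. The matrix $M_p=\operatorname{col}(H,X_p)$ is nonsingular because $\mathbf A_p$ is.

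The right-hand side of (13) has entries in $\mathbb F$. The same row operations therefore show that $M_p\Gamma_p$ is a nonsingular matrix over $\mathbb F$.

Now take a competitor in $\mathcal E(\tau)$ with the same $\Gamma_p$, and let $\tilde H=(I_m,-\tilde{\mathcal T})$. Apply Step 1 to it, and multiply the $p$-th block on the right by $(M_p\Gamma_p)^{-1}$. The $m$ independent rows of

$$\tilde H\,(M_1^{-1},\dots,M_s^{-1}) \tag{14}$$

then lie in a subspace $\mathcal U$ of dimension at most $\tau$ that has a basis over $\mathbb F$.

*Step 3: general position.* Let $\mathcal W$ be the row space of $(M_1^{-1},\dots,M_s^{-1})$, and let $Y_p=X_1M_p^{-1}$. Then $M_1M_p^{-1}=\operatorname{col}((I_m,0),Y_p)$. So $\mathcal W$ is the sum of the row spaces of

$$\big((I_m,0),\dots,(I_m,0)\big)\quad\text{and}\quad\big((0,I_k),Y_2,\dots,Y_s\big).$$

Call the first of these $\mathcal L$.

The matrices $Y_p$ and $P_p$ are rational functions of one another over $\mathbb F$, and they have the same number of entries. Hence the entries of $Y=(Y_2,\dots,Y_s)$ are algebraically independent over $\mathbb F$.

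Identify $\mathbb M^{sn}/\mathcal L$ with the vectors whose first $m$ coordinates vanish. This space has dimension $k+(s-1)n$, and the image $\bar{\mathcal W}$ of $\mathcal W$ is the row space of $(I_k,Y)$. The image $\bar{\mathcal U}$ of $\mathcal U$ has a basis over $\mathbb F$.

Stack this basis on $(I_k,Y)$. The resulting matrix has full rank for some value of $Y$ over $\mathbb F$, because the $k$-planes in general position with $\bar{\mathcal U}$ form a dense open subset of the Grassmannian. Some maximal minor is thus a nonzero polynomial in $Y$ over $\mathbb F$. It cannot vanish at algebraically independent entries. Therefore

$$\dim(\bar{\mathcal U}\cap\bar{\mathcal W})=\max\{0,\ \dim\bar{\mathcal U}-(s-1)n\}.$$

Since $\mathcal L\subset\mathcal W$, adding $\dim(\mathcal U\cap\mathcal L)$ to both sides gives

$$\dim(\mathcal U\cap\mathcal W)=\max\{\dim(\mathcal U\cap\mathcal L),\ \dim\mathcal U-(s-1)n\}.$$

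The left-hand side is at least $m$, by (14). The last term is below $m$, because $\tau<sn-k=(s-1)n+m$. Hence $\dim(\mathcal U\cap\mathcal L)=m$ and $\mathcal U\cap\mathcal W=\mathcal L$.

The first block of (14) thus has the form $(U,0)$, which means that $\tilde H=UH$. Both matrices begin with $I_m$, so $U=I_m$ and $\tilde{\mathcal T}=\mathcal T$.

*Part (b).* Since $\Gamma_p$ is positive definite on the circle, $y_t$ has a Wold representation $y_t=C_p(L)u_t$ in each regime. Here $C_p=B_p^{-1}$ is a backward unit with $C_p(0)=I_n$. Put $R=(I_m,-\mathcal T_0)$, and take no latent variables and

$$\mathbf H=RB_1,\qquad\mathbf F_p=(0,I_k)B_1,\qquad D=(I_m,\ RB_1C_2,\ \dots,\ RB_1C_s).$$

Partition $v_t$ conformably with $D$. In regime 1, let its first block be $Ru_t$. In regime $p\geq2$, let its $p$-th block be $u_t$. Set all other blocks to zero. Let the remaining entries of $\varepsilon_t$ be $u_t$, and let the policy disturbance be $(0,I_k)B_1(L)C_p(L)u_t$.

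The system is a backward unit, so it is determinate, and it reproduces every $\Gamma_p$. It has $g=0$, $q=m+(s-1)n=sn-k$ and $\mathcal T(0)=\mathcal T_0$. ∎

**Proof of Theorem 6.**

*Part (a).* For $|\rho|<1$, let $\tilde A_p=(1-\rho z)^{-1}A_p$. This system is determinate, and

$$E_t[\tilde A_p(L)y_t]=(1-\rho L)^{-1}K_p(1/\rho)\,u_t .$$

The matrix $K_p(1/\rho)$ is nonsingular. Take $\tilde v_t=K_p^H(1/\rho)u_t$, and let $\tilde e_t$ be the orthogonal complement of $\tilde v_t$ in $u_t$. This defines an observationally equivalent persistent structure with $\tilde D=(1-\rho z)^{-1}I_m$. Its impact responses to policy shocks in regime 1 span $\ker K_1^H(1/\rho)$.

Suppose this kernel did not depend on $\rho$. Then $K_1^H=UK_{10}^H$ for a forward filter $U$. This $U$ is a unit, because $K_1^H$ has full row rank on $|z|\ge1$, including at infinity. So $H$ would be equivalent to $K_{10}^HB_1$, which has no leads.

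*Part (b).* Here $B_p$ and $C_p$ continue to denote the factors of Condition 2. Since $\nu=nl$, the matrix $O$ in the proof of Theorem 3 is square and nonsingular. The eigenvalues of $\Pi_p$ are then exactly the roots of regime $p$.

Further nontrivial polynomial conditions can be added in Step 3 of that proof. So for almost all rules the following hold: $\mathcal S_r$ has rank $m$; no root is zero; no two regimes share a root; and no root is an eigenvalue of any $\Phi_p$.

The solution is

$$\Theta_p=C_p\Psi_p(I-\Phi_pz)^{-1},\qquad\Psi_p=\sum_{j\ge0}(K_p^{-1})_{-j}\Phi_p^j,$$

and $\Psi_p$ is nonsingular because $\Theta_p$ is a unit.

A competitor has $\tilde\Theta_p=\Theta_pR_p$ with $R_p$ constant and nonsingular, by uniqueness of the Wold representation. Its private equations give

$$\tilde H\Theta_pR_p=(\tilde D,0)+\tilde\eta_p,$$

where $\tilde\eta_p$ is a polynomial in $z^{-1}$. In $0<|z|<\infty$, the rational matrices $\tilde H\Theta_p$ therefore have the same poles in all regimes.

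At a zero of $\det B_p$, the matrix $\Theta_{p'}$ is analytic for $p'\ne p$. Hence $\tilde H\Theta_p$ is analytic there, and so is

$$\tilde HC_p=\tilde H\Theta_p(I-\Phi_pz)\Psi_p^{-1}.$$

Thus $\tilde HC_p$ has no pole in $0<|z|<\infty$. It is bounded at infinity, because $\tilde H$ has at most $l$ lags and $B_{pl}$ is nonsingular. So it is forward, and the rows of $\tilde H$ belong to $\mathcal S_r$.

By (12), $\tilde H=UH$ with $U$ constant and nonsingular. It follows that $(\tilde D,0)=U(D,0)R_p$. Setting $z=0$ gives $v_t=U^{-1}\tilde D(0)\tilde v_t$ in every regime. The two structures thus have the same private equations and the same private shocks, up to constant matrices common to all regimes. The argument of Corollary 1 applies. ∎

**Proof of Theorem 7.** The entries of $\mathbf hG_p$ are the coefficients of the remainder of $\bar H$ on right division by $\bar B_p$. At the true value, a change $X$ in $\bar B_p$ alters this remainder, to first order, by minus the remainder of $K_p^H(1/w)X$. Here $X$ is any $n\times n$ polynomial matrix of degree below $l$.

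The map that sends $X$ to the remainder of $K_p(1/w)X$ is injective. Indeed, if $K_p(1/w)X=Y\bar B_p$ with $Y$ polynomial, then

$$X\bar B_p^{-1}=K_p(1/w)^{-1}Y.$$

The left-hand side is analytic for $|w|\geq 1$ and vanishes at infinity. The right-hand side is analytic for $|w|\le1$. So $X=0$ by Liouville's theorem.

The map is therefore bijective, and its first $m$ rows are onto. Hence the Jacobian of $\operatorname{vec}\mathbf hG(\phi)$ in $\phi$ has full row rank $msnl$. Part (a) follows by the delta method.

For (b), equation (12) shows that the left null space of $G$ has dimension exactly $m$. The right null space then has dimension $n[(s-1)l-r]-k$. The zero singular values of $G$ are separated from the others, so both estimated subspaces are smooth functions of $\hat\phi$ near $\phi$. The delta method gives asymptotic normality.

Choose orthonormal bases of these subspaces that converge to orthonormal bases $\mathbf h$ and $Z$ of the true null spaces. The statistic $J$ does not depend on this choice. Since $\hat{\mathbf h}G\hat Z=O_p(T^{-1})$,

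$$\sqrt T\,\hat{\mathbf h}\hat G\hat Z=\sqrt T\,\mathbf h(\hat G-G)Z+o_p(1).$$

By the first part of the proof, the limiting covariance is nonsingular. This gives the stated $\chi^2$ limit. ∎

## B. Example

Let $\pi_t$ be inflation and let $i_t$ be an output gap set by policy:

$$\pi_t=\beta E_t\pi_{t+1}+\gamma\pi_{t-1}+\theta i_t+v_t,\qquad i_t=a_p\pi_{t-1}+b_pi_{t-1}+e_t .$$

Assume $\beta,\gamma,\theta>0$ and $\beta+\gamma<1$. The system is determinate when $|b_p|<1$ and $a_p$ is small. The researcher knows only that the first equation is stable and has at most one lead.

If the solution is $y_t=\Pi_py_{t-1}+u_t$, equation (3) gives

$$v_t=(1-\beta\Pi_{p,11})\,u_{1t}-(\theta+\beta\Pi_{p,12})\,u_{2t}.$$

The Phillips-curve row of the SVAR therefore changes with the rule, although the Phillips curve itself does not.

Here $\bar H(w)=(w-\beta w^2-\gamma,\ -\theta w)$ is regular, with $l=r=1$. Each eigenvalue $\lambda$ of $\Pi_p$, with eigenvector $(\pi,i)'$, satisfies

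$$\theta\lambda\,i=(\lambda-\beta\lambda^2-\gamma)\,\pi .$$

Policy moves the eigenpairs along this fixed curve, much as shifts in supply trace out a demand curve.

An unrestricted equation with one lead and one lag has five coefficients up to scale, and each regime supplies two linear conditions. Two regimes never suffice, while three generically do, as Theorem 3 states.

If the rule has two lags, then $l=2$, $\nu_0=1$ and $\nu=3$. Condition (6) holds with equality at $s=2$. A single generic break then identifies the Phillips curve, the policy shock, and the equilibrium under every other determinate rule.
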